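\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[a4paper,hmargin=2.8cm,vmargin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Clu}{C_b^{lu}(G)}
\newcommand{\bG}{\beta^{lu}(G)}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tube}{Tube}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prob}{Prob}

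\begin{document}

\title[Exactness and amenability at infinity]{A Short Proof that Exact Locally Compact Groups are Amenable at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the characterizations of exactness for locally compact groups due to Brodzki, Cave and Li. A single application of the separating hyperplane theorem in finite dimensions replaces the theorems on operator norm localization, ghost operators and uniform Roe algebras that were needed before. The proof does not require second countability.
\end{abstract}

\maketitle
\parskip 4pt

\section{Introduction}

Following Kirchberg and Wassermann \cite{KW}, one calls a locally compact group $G$ \emph{exact} when the functor $-\rtimes_r G$ carries short exact sequences of $G$-$C^*$-algebras to short exact sequences. The dynamical counterpart of this notion is \emph{amenability at infinity}, the existence of a topologically amenable action of $G$ on a compact Hausdorff space. For discrete groups the two properties coincide, by work of Ozawa \cite{Oz} and Anantharaman-Delaroche \cite{AD}. For general locally compact groups, Anantharaman-Delaroche showed that amenability at infinity implies exactness and asked about the converse \cite[Theorem 7.2, Problem 9.3]{AD}.

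Brodzki, Cave and Li answered her question by proving the following theorem for second countable groups \cite{BCL}. Ozawa and Suzuki later deduced from their result that (1) and (2) are equivalent for all locally compact groups \cite[Proposition 2.5]{OS}. The purpose of this paper is to give a short proof of the whole statement.

\begin{thmx}[see Theorem \ref{thm:main}]\label{thm:A}
For a locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is amenable at infinity.
\item $G$ is exact.
\item The sequence
\[
0\to C_0(G)\rtimes_r G\to \Clu\rtimes_r G\to (\Clu/C_0(G))\rtimes_r G\to 0
\]
is exact.
\item The canonical map $(\Clu/C_0(G))\rtimes G\to(\Clu/C_0(G))\rtimes_r G$ is an isomorphism.
\item $\Clu\rtimes_r G$ is nuclear.
\end{enumerate}
\end{thmx}

Here $\Clu$ is the algebra of bounded left uniformly continuous functions, and $G$ acts by left translation. It has been known since \cite{AD} that (1) implies the other conditions, and $(2)\Rightarrow(3)\Leftarrow(4)$ is formal. The substance of the theorem lies in $(3)\Rightarrow(1)$ and $(5)\Rightarrow(1)$.

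In \cite{BCL} these two implications rest on a chain of results. Theorems of Deprez and Li \cite{DL} and of Roe \cite{RoeW} translate (1) into Yu's property $A$ for a metric lattice in $G$. By a theorem of Sako \cite{SakoONL}, a lattice without property $A$ fails the operator norm localization property, and from this failure Roe and Willett \cite{RW} produce a non-compact ghost operator. The ghost is moved into the crossed product, where the slice map criterion of \cite{KW} shows that it violates (3). Condition (5) is treated separately, by the theorem of Skandalis, Tu and Yu on nuclear uniform Roe algebras \cite{STY}.

We use none of these results. Our main observation is that the inequalities defining property $A$ can be written in a homogeneous form, in which they say that a certain convex cone meets the positive orthant of a Euclidean space. If it does not, a separating hyperplane gives non-negative weights on the edges of a finite graph. The normalized adjacency matrix of this weighted graph has eigenvalue $1$, while all its small principal submatrices have norm at most a constant $\theta<1$ (Proposition \ref{prop:dual}). Placing a sequence of such matrices on disjoint parts of $G$, we get an element of $\Clu\rtimes_r G$ with essential norm at least $1$ whose image in the last term of (3) has norm at most $\theta$. This contradicts (3). Since the matrix entries are non-negative, the same estimate holds with operator coefficients, and that contradicts (5). Apart from textbook facts, the only result quoted in the proof is the theorem of Anantharaman-Delaroche that gives the implications out of (1).

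Several ingredients have precedents. Block diagonal operators whose norm cannot be localized are central to \cite[Lemma 4.2]{RW}, where they come from Sako's theorem. They can also be obtained from Elek's theorem on uniform local amenability \cite{El} and a Cheeger inequality, as in \cite[Section 2.1]{FLZ}. So it is the direct proof of Proposition \ref{prop:dual}, rather than its statement, that we believe to be new. Linear programming duality was applied to property $A$ by Bell and Nag\'orko \cite{BN}. Lemma \ref{lem:amenable} is a form of the passage from property $A$ to amenable actions in \cite{HR,DL}. The isometry $W$ and Lemma \ref{lem:W} come from \cite{BCL}, and the use of limits of translates to describe the boundary crossed product follows Roe \cite{RoeB}. The diagonal vectors in Proposition \ref{prop:five} were used by Sako \cite[Section 3.2]{SakoFD}, who analysed them by modular theory; we use instead a pointwise estimate in the manner of Herz's majorization principle. Whatever we need of these ingredients is proved below.

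\section{Preliminaries}\label{sec:prelim}

This section fixes notation and records two elementary facts about separated subsets of a locally compact Hausdorff group $G$.

Let $ds$ be a left Haar measure and $\Delta$ the modular function. We form $L^2(G)$ with respect to the \emph{right} Haar measure $d\mu(s)=\Delta(s)^{-1}ds$. For a function $f$ on $G$, points $s,x\in G$ and a set $K\subseteq G$, write
\[
(L_sf)(t)=f(s^{-1}t),\qquad f_x(t)=f(tx^{-1}),\qquad \Tube(K)=\{(t,u):tu^{-1}\in K\}.
\]
The map $f\mapsto f_x$ commutes with $L_s$ and is unitary on $L^2(G)$. The algebra $\Clu$ consists of the bounded functions $f$ with $\norm{L_sf-f}_\infty\to0$ as $s\to e$.

Fix a compact symmetric neighbourhood $U$ of $e$. A set $Y\subseteq G$ is \emph{separated} if the sets $Uy$, $y\in Y$, are pairwise disjoint. If $Y$ is separated and $C$ is compact, the sets $Uy$ with $y\in Y\cap Cx$ all lie in $UCx$, so
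\begin{equation}\label{eq:count}
|Y\cap Cx|\le N_C:=\lceil\mu(UC)/\mu(U)\rceil\qquad\text{for all }x\in G.
\end{equation}
A \emph{lattice} will mean a maximal separated set $Z$. Lattices exist by Zorn's lemma, and maximality gives $G=U^2Z$.

\begin{lem}\label{lem:sum}
Let $Y$ be separated and $\varphi\in C_c(G)$. Let $(h^y)_{y\in Y}$ be a uniformly bounded family of functions on $G$ with $\sup_y\norm{L_sh^y-h^y}_\infty\to0$ as $s\to e$. Then $\sum_{y\in Y}\varphi_yh^y\in\Clu$.
\end{lem}

\begin{proof}
As $\norm{L_s\varphi_y-\varphi_y}_\infty$ does not depend on $y$, the family $(\varphi_yh^y)$ satisfies the same hypotheses as $(h^y)$. By \eqref{eq:count}, the number of its members that are non-zero at a point is bounded independently of the point.
\end{proof}

\section{A matrix obstruction to property $A$}\label{sec:dual}

This section contains the main step of the proof, which concerns graphs only. A \emph{graph} is a set $Z$ with a reflexive symmetric relation $\sim$ in which every point has finitely many neighbours. Its \emph{edges} are the ordered pairs $(z,w)$ with $z\sim w$, and $B(z,n)$ is the finite set of points at most $n$ steps from $z$. For $S\subseteq Z$, let $P_S$ be the projection onto $\ell^2(S)$.

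\begin{defi}
Let $0<\theta<1$ and $n\ge1$. A graph $Z$ satisfies $A(\theta,n)$ if there are non-negative unit vectors $\xi_z\in\ell^2(Z)$, $z\in Z$, such that $\supp\xi_z\subseteq B(z,n)$ and $\ip{\xi_z}{\xi_w}\ge\theta$ for every edge $(z,w)$.
\end{defi}

A connected graph of bounded degree has Yu's property $A$ exactly when for each $\theta$ it satisfies $A(\theta,n)$ for some $n$. This explains the notation but will not be used.

\begin{prop}\label{prop:dual}
Suppose that $Z$ does not satisfy $A(\theta,n)$. Then there are a finite set $F\subseteq Z$ and a symmetric $F\times F$ matrix $T$, with entries in $[0,1]$ and vanishing off the edges, such that
\begin{itemize}
\item[(a)] $1$ is an eigenvalue of $T$;
\item[(b)] $\norm{P_STP_S}\le\theta$ for every $S\subseteq F$ with $|S|\le n$.
\end{itemize}
\end{prop}

\begin{proof}
The families $(\xi_z)$ of non-negative unit vectors with $\supp\xi_z\subseteq B(z,n)$ form a product of compact spaces, and each inequality $\ip{\xi_z}{\xi_w}\ge\theta$ is a closed condition. Hence there is a finite symmetric set $E$ of edges such that no family satisfies the inequalities for all $(z,w)\in E$.

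Call $f\colon Z\to[0,\infty)$ \emph{local} if it is supported in a ball of radius $n$. For such $f$ define $Q_f\in\R^E$ by
\[
Q_f(z,w)=2f(z)f(w)-\theta\bigl(f(z)^2+f(w)^2\bigr).
\]
We claim that no finite sum $\sum_iQ_{f_i}$ has all its coordinates strictly positive. Suppose that one does, with $\supp f_i\subseteq B(v_i,n)$, and put
\[
\xi_z(v)=\Bigl(\sum_{i:\,v_i=v}f_i(z)^2\Bigr)^{1/2}.
\]
Then $\supp\xi_z\subseteq B(z,n)$ and $\norm{\xi_z}^2=\sum_if_i(z)^2$. For $(z,w)\in E$, the Cauchy--Schwarz inequality gives
\[
2\ip{\xi_z}{\xi_w}\ \ge\ 2\sum_if_i(z)f_i(w)\ >\ \theta\bigl(\norm{\xi_z}^2+\norm{\xi_w}^2\bigr)\ \ge\ 2\theta\norm{\xi_z}\norm{\xi_w}.
\]
In particular $\xi_z$ and $\xi_w$ are non-zero. Normalizing the non-zero vectors $\xi_z$ and replacing the others by $\delta_z$, we contradict the choice of $E$. This proves the claim.

Since $tQ_f=Q_{\sqrt t f}$ for $t\ge0$, the finite sums $\sum_iQ_{f_i}$ form a convex cone, and by the claim it misses the open positive orthant of $\R^E$. A separating hyperplane gives a non-zero $c\colon E\to[0,\infty)$ with $\sum_Ec(z,w)Q_f(z,w)\le0$ for every local $f$. Each $Q_f$ is symmetric, so we may take $c$ symmetric. Extend $c$ by zero and put $\nu(z)=\sum_wc(z,w)$. The inequality now reads
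\begin{equation}\label{eq:gap}
\sum_{z,w}c(z,w)f(z)f(w)\le\theta\sum_z\nu(z)f(z)^2\qquad\text{for every local }f.
\end{equation}

Let $F=\{z:\nu(z)>0\}$ and $T(z,w)=c(z,w)/\sqrt{\nu(z)\nu(w)}$ for $z,w\in F$. These entries lie in $[0,1]$, and $T\sqrt\nu=\sqrt\nu$, which is (a). If $g\in\ell^2(F)$ is supported in a ball of radius $n$, then \eqref{eq:gap} with $f=|g|/\sqrt\nu$ gives $|\ip{Tg}{g}|\le\theta\norm g^2$. As $T$ is self-adjoint, $\norm{P_STP_S}\le\theta$ whenever $S\subseteq F$ lies in such a ball. Finally, if $|S|\le n$, then each connected component of $S$ lies in a ball of radius $n$, and $P_STP_S$ is the direct sum of the compressions of $T$ to these components. This proves (b).
\end{proof}

\section{Amenable actions and reduced crossed products}\label{sec:actions}

Here we relate the conditions $A(\theta,n)$ to amenable actions, and then write the regular representations of the crossed product as integral operators.

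Let $\bG$ be the spectrum of $\Clu$. It is a compact $G$-space containing $G$ as a dense open subset, and the boundary $\partial G=\bG\setminus G$ is the spectrum of $\Clu/C_0(G)$. Let $\Prob(G)\subseteq C_0(G)^*$ be the set of Radon probability measures, on which $G$ acts by left translation.

\begin{defi}[{\cite[Definitions 2.1 and 3.1]{AD}}]
A continuous action of $G$ on a compact Hausdorff space $X$ is \emph{topologically amenable} if for every compact $D\subseteq G$ and $\varepsilon>0$ there is a weak-$*$ continuous map $X\to\Prob(G)$, $x\mapsto m^x$, with $\norm{s.m^x-m^{sx}}\le\varepsilon$ for all $s\in D$ and $x\in X$. The group $G$ is \emph{amenable at infinity} if it has such an action with $X\neq\emptyset$.
\end{defi}

The following result is needed only for the implications out of condition (1).

\begin{thm}[{\cite[Theorems 5.3, 5.8 and 7.2]{AD}}]\label{thm:AD}
If a locally compact group $G$ acts topologically amenably on a non-empty compact Hausdorff space $X$, then $C(X)\rtimes G=C(X)\rtimes_rG$, this algebra is nuclear, and $G$ is exact.
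\end{thm}

Fix a lattice $Z\subseteq G$. For a compact symmetric set $K\ni e$, let $Z_K$ be the graph on $Z$ in which $z\sim w$ means $zw^{-1}\in K$.

\begin{lem}\label{lem:amenable}
Suppose that for every such $K$ and every $\theta\in(0,1)$, the graph $Z_K$ satisfies $A(\theta,n)$ for some $n$. Then $G$ acts topologically amenably on $\bG$.
\end{lem}

\begin{proof}
Choose $0\le\varphi\in C_c(G)$ equal to $1$ on $U^2$, and let $C=\supp\varphi$. The function $\sigma=\sum_{z\in Z}\varphi_z$ lies in $\Clu$ by Lemma \ref{lem:sum}, and $\sigma\ge1$. The functions $\chi^z=\varphi_z/\sigma$ sum to $1$. Given a compact set $D$ and $\theta\in(0,1)$, take $K\supseteq C^{-1}DC$ and vectors $\xi_z$ witnessing $A(\theta,n)$ for $Z_K$. For $x\in G$ put
\[
m^x=\sum_{z,v\in Z}\chi^z(x)\,\xi_z(v)^2\,\delta_{xv^{-1}}.
\]
This is a probability measure on the compact set $CK^n$. If $s\in D$ and $\chi^z(x)\chi^w(sx)\ne0$, then $wz^{-1}\in C^{-1}DC$, so $z\sim w$ and $\norm{\xi_z^2-\xi_w^2}_1\le2\norm{\xi_z-\xi_w}_2\le2\sqrt{2-2\theta}$. Therefore
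\begin{equation}\label{eq:inv}
\norm{s.m^x-m^{sx}}\le\sum_{z,w}\chi^z(x)\chi^w(sx)\norm{\xi_z^2-\xi_w^2}_1\le2\sqrt{2-2\theta}\qquad(s\in D,\ x\in G).
\end{equation}

For $h\in C_0(G)$, the function $x\mapsto m^x(h)$ equals $\sigma^{-1}\sum_z\varphi_zh^z$, where $h^z=\sum_v\xi_z(v)^2h_v$ is a convex combination of right translates of $h$. It lies in $\Clu$ by Lemma \ref{lem:sum}. Thus $x\mapsto m^x$ extends to a weak-$*$ continuous map from $\bG$ to the probability measures on $CK^n$. The bound in \eqref{eq:inv} persists on $\bG$ because the norm is weak-$*$ lower semicontinuous, and it tends to $0$ as $\theta\to1$.
\end{proof}

We turn to crossed products, for which our reference is \cite{Wi}. Put
\[
\cB=C(\bG)\rtimes_rG,\qquad q\colon\cB\to C(\partial G)\rtimes_rG,\qquad \cJ=\ker q,
\]
where $q$ is the surjection given by restriction. Evaluation at $\omega\in\bG$ induces a regular representation $\pi_\omega$ of $\cB$. On $L^2(G,ds)$, an element $a\in C_c(G,C(\bG))$ acts in it by sending $\xi$ to $t\mapsto\int a(s)(t\omega)\xi(s^{-1}t)\,ds$. We move $\pi_\omega$ to $L^2(G)=L^2(G,\mu)$ by the unitary $\xi\mapsto\Delta^{1/2}\xi$ and substitute $s=tu^{-1}$, which gives
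\begin{equation}\label{eq:kernel}
(\pi_\omega(a)\xi)(t)=\int_G\Delta(tu^{-1})^{1/2}\,a(tu^{-1})(t\omega)\,\xi(u)\,d\mu(u).
\end{equation}
Recall that a faithful representation of the coefficient algebra induces a faithful representation of the reduced crossed product \cite[Section 7.2]{Wi}. We note four consequences.

\begin{itemize}
\item[(R1)] For $x\in G$, formula \eqref{eq:kernel} gives $\ip{\pi_x(a)\xi}{\xi'}=\ip{\pi_e(a)\xi_x}{\xi'_x}$. Since $G$ is dense in $\bG$, the sum $\bigoplus_{x\in G}\pi_x$ is faithful, and hence so is $\pi_e$. We identify $\cB$ with $\pi_e(\cB)$.
\item[(R2)] For $a\in\cB$ and $\xi,\xi'\in L^2(G)$, the function $\omega\mapsto\ip{\pi_\omega(a)\xi}{\xi'}$ is a continuous extension of $x\mapsto\ip{a\xi_x}{\xi'_x}$ to $\bG$. Continuity is clear from \eqref{eq:kernel} when $a,\xi,\xi'$ are continuous and compactly supported, and follows in general by uniform approximation.
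\item[(R3)] The sum $\bigoplus_{\omega\in\partial G}\pi_\omega$ is the composite of $q$ with a faithful representation of $C(\partial G)\rtimes_rG$.
\item[(R4)] The ideal $C_0(G)\rtimes_rG$ consists of compact operators, since by \eqref{eq:kernel} a dense set of its elements have kernels in $C_c(G\times G)$.
\end{itemize}

\section{Exactness and amenability at infinity}\label{sec:main}

We now place the matrices of Section \ref{sec:dual} inside $\cB$ and prove Theorem \ref{thm:A}. Fix a real function $\eta\in C_c(G)$ with $\supp\eta\subseteq U$ and $\norm\eta_2=1$. For a separated set $Y$ the translates $\eta_y$, $y\in Y$, are orthonormal, so $W\delta_y=\eta_y$ defines an isometry $W\colon\ell^2(Y)\to L^2(G)$.

\begin{lem}\label{lem:W}
Let $T$ be a $Y\times Y$ matrix with bounded entries, supported in $\Tube(K)$ for a compact set $K$. Then $T$ is bounded on $\ell^2(Y)$ and $WTW^*\in\cB$.
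\end{lem}

\begin{proof}
By \eqref{eq:count} there is a uniform bound on the number of non-zero entries in each row and column, so $T$ is bounded. The operator $WTW^*$ has kernel
\[
k(t,u)=\sum_{y,y'\in Y}T(y,y')\,\eta_y(t)\,\eta_{y'}(u).
\]
This is supported in $\Tube(UKU)$, and it lies in $C_b^{lu}(G\times G)$ by Lemma \ref{lem:sum} applied to $Y\times Y\subseteq G\times G$. Put $a(s)(t)=\Delta(s)^{-1/2}k(t,s^{-1}t)$. Replacing $t$ by $gt$ multiplies $(t,s^{-1}t)$ on the left by $(g,s^{-1}gs)$, so $a(s)\in\Clu$. Replacing $s$ by $sg$ multiplies it on the left by $(e,g^{-1})$, so $s\mapsto a(s)$ is norm continuous. Hence $a\in C_c(G,\Clu)$, and $\pi_e(a)=WTW^*$ by \eqref{eq:kernel}.
\end{proof}

\begin{prop}\label{prop:three}
If $G$ is not amenable at infinity, then $\cJ\ne C_0(G)\rtimes_rG$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:amenable} there are $K$ and $\theta<1$ such that $Z_K$ fails $A(\theta,n)$ for every $n$. Let $F_n$ and $T_n$ be given by Proposition \ref{prop:dual}. A compact group acts amenably on a point, so $G$ is not compact, and we can choose $g_n\in G$ inductively so that the compact sets $UF_ng_n$ are pairwise disjoint. Put $Y_n=F_ng_n$. Then $Y=\bigsqcup_nY_n$ is separated.

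Regard $T_n$ as a matrix on $Y_n$ and let $T=\bigoplus_nT_n$. This matrix is supported in $\Tube(K)$, because tubes are invariant under right translation. By (a) there are unit vectors $\zeta_n\in\ell^2(Y_n)$ with $T\zeta_n=\zeta_n$.

For a compact set $C$, let $S_x=Y\cap UCx$. This set has at most $N=N_{UC}$ points, and it misses $Y_1\cup\dots\cup Y_N$ once $x$ is outside a suitable compact set. Applying (b) to each block, we obtain
\begin{equation}\label{eq:far}
\norm{P_{S_x}TP_{S_x}}\le\theta\qquad\text{for all $x$ outside a compact subset of }G.
\end{equation}

Let $a=WTW^*\in\cB$. If $\xi,\xi'\in L^2(G)$ are unit vectors supported in $C$, then $W^*\xi_x$ and $W^*\xi'_x$ are supported in $S_x$. So for $\omega\in\partial G$, (R2) and \eqref{eq:far} give
\[
|\ip{\pi_\omega(a)\xi}{\xi'}|=\lim_{x\to\omega}|\ip{TW^*\xi_x}{W^*\xi'_x}|\le\theta.
\]
As $C$ was arbitrary, (R3) yields $\dist(a,\cJ)=\norm{q(a)}\le\theta$. On the other hand, $a$ fixes the orthonormal vectors $W\zeta_n$, so its distance from the compact operators is at least $1$. By (R4), $\cJ\ne C_0(G)\rtimes_rG$.
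\end{proof}

The same matrix also rules out nuclearity. We write $\otimes$ for the minimal tensor product.

\begin{prop}\label{prop:five}
If $G$ is not amenable at infinity, then the kernel of $q\otimes\id\colon\cB\otimes\cB\to q(\cB)\otimes\cB$ is not equal to $\cJ\otimes\cB$.
\end{prop}

\begin{proof}
Keep the notation of the previous proof. Each non-zero entry of $T$ shares a row or a column with fewer than $2N_K$ others. A greedy colouring therefore splits the support of $T$ into finitely many sets $E_1,\dots,E_r$, each meeting every row and every column at most once. Let $T^i$ be the restriction of $T$ to $E_i$, and let $V^i$ be the indicator matrix of $E_i$, which is a partial isometry. By Lemma \ref{lem:W},
\[
b=\sum_{i=1}^rWT^iW^*\otimes WV^iW^*\in\cB\otimes\cB.
\]
It suffices to show that $\norm{(q\otimes\id)(b)}\le\theta$ and $\dist(b,\cJ\otimes\cB)\ge1$.

Let $C$ be compact, and let $\xi,\xi'$ be unit vectors in the algebraic tensor product of $L^2(C)$ and $L^2(G)$. Write $\xi_x,\xi'_x$ for their translates in the first factor. Then $f=(W^*\otimes1)\xi_x$ and $f'=(W^*\otimes1)\xi'_x$ lie in the unit ball of $\ell^2(Y,L^2(G))$ and are supported in $S_x$. Since $T$ has non-negative entries, \eqref{eq:far} gives, for $x$ outside a compact set,
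\begin{align*}
|\ip{b\xi_x}{\xi'_x}|&=\Bigl|\sum_i\sum_{(y,y')\in E_i}T(y,y')\ip{WV^iW^*f(y')}{f'(y)}\Bigr|\\
&\le\sum_{y,y'\in S_x}T(y,y')\,\norm{f(y')}\,\norm{f'(y)}\le\theta.
\end{align*}
Letting $x\to\omega\in\partial G$ and using (R2), we get $\norm{(\pi_\omega\otimes\id)(b)}\le\theta$. Hence $\norm{(q\otimes\id)(b)}\le\theta$ by (R3).

For the second inequality, consider the unit vectors $\Omega_n=\sum_{y\in Y_n}\zeta_n(y)\,\eta_y\otimes\eta_y$. Each $E_i$ meets a column at most once, so $b(\eta_{y'}\otimes\eta_{y'})=\sum_yT(y,y')\,\eta_y\otimes\eta_y$. Thus $b\Omega_n=\Omega_n$. If $j\in\cJ$, the function $x\mapsto\norm{j\eta_x}^2=\ip{j^*j\eta_x}{\eta_x}$ lies in $C_0(G)$ by (R2) and (R3). By \eqref{eq:count} a compact set meets only finitely many $Y_n$, and so
\[
\norm{(j\otimes1)\Omega_n}^2=\sum_{y\in Y_n}|\zeta_n(y)|^2\norm{j\eta_y}^2\to0\qquad\text{as }n\to\infty.
\]
It follows that $p\,\Omega_n\to0$ for every elementary tensor $p\in\cJ\otimes\cB$, and then for every $p\in\cJ\otimes\cB$. Hence $\norm{b-p}\ge\lim_n\norm{(b-p)\Omega_n}=1$.
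\end{proof}

It remains to assemble the implications.

\begin{thm}\label{thm:main}
For a locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is amenable at infinity.
\item $G$ is exact.
\item The sequence $0\to C_0(G)\rtimes_rG\to C(\bG)\rtimes_rG\to C(\partial G)\rtimes_rG\to0$ is exact.
\item The canonical map $C(\partial G)\rtimes G\to C(\partial G)\rtimes_rG$ is an isomorphism.
\item $C(\bG)\rtimes_rG$ is nuclear.
\end{enumerate}
\end{thm}

\begin{proof}
In (3) the first map is always injective, the second is surjective, and their composite is zero. So (3) says precisely that $\cJ=C_0(G)\rtimes_rG$.

$(1)\Rightarrow(2),(4),(5)$: Let $G$ act topologically amenably on a non-empty compact space $X$. An orbit map $G\to X$ induces a unital equivariant $*$-homomorphism $C(X)\to\Clu$, and so a continuous equivariant map $\bG\to X$. Composing with it shows that the actions on $\bG$ and $\partial G$ are topologically amenable. Now apply Theorem \ref{thm:AD}. (If $\partial G=\emptyset$, then (4) is trivial.)

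$(2)\Rightarrow(3)$: Apply exactness to $0\to C_0(G)\to C(\bG)\to C(\partial G)\to0$.

$(4)\Rightarrow(3)$: Lift $j\in\cJ$ to an element $\tilde\jmath$ of $C(\bG)\rtimes G$. By (4), the image of $\tilde\jmath$ in $C(\partial G)\rtimes G$ is zero. Full crossed products preserve short exact sequences \cite[Proposition 3.19]{Wi}, so $\tilde\jmath\in C_0(G)\rtimes G$ and $j\in C_0(G)\rtimes_rG$.

$(3)\Rightarrow(1)$: This is Proposition \ref{prop:three}.

$(5)\Rightarrow(1)$: If $\cB$ is nuclear, then $-\otimes\cB$ agrees with $-\otimes_{\max}\cB$, which preserves short exact sequences \cite[Section 3.7]{BO}. Thus $\ker(q\otimes\id)=\cJ\otimes\cB$, and Proposition \ref{prop:five} gives (1).
\end{proof}

\section{Concluding Remarks}

No countability assumption on $G$ was needed because part (b) of Proposition \ref{prop:dual} measures a set by its cardinality. One sequence of matrices therefore serves all compact sets $C$ in \eqref{eq:far}, even when $G$ is not $\sigma$-compact.

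Proposition \ref{prop:five} also yields the final corollary of \cite{BCL}, which was derived there for second countable groups from the main theorem of \cite{SakoFD}.

\begin{cor}
For a locally compact group $G$, each of the following is equivalent to the conditions of Theorem \ref{thm:main}:
\begin{itemize}
\item[(6)] $\Clu\rtimes_rG$ is exact.
\item[(7)] $\Clu\rtimes_rG$ is locally reflexive.
\end{itemize}
\end{cor}

\begin{proof}
Nuclear $C^*$-algebras are exact and locally reflexive \cite[Chapter 9]{BO}, so (5) implies (6) and (7). Conversely, each of (6) and (7) makes the sequence $0\to\cJ\otimes\cB\to\cB\otimes\cB\to q(\cB)\otimes\cB\to0$ exact. For (6) this is the definition. For (7) it holds because an extension whose middle term is locally reflexive stays exact after taking the minimal tensor product with any $C^*$-algebra \cite[Theorems 3.2 and 5.1, Proposition 5.3]{EH}. Proposition \ref{prop:five} now gives (1).
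\end{proof}

\end{document}
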